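\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\HF}{\widehat{HF}}
\newcommand{\HFK}{\widehat{HFK}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\odd}{\mathrm{odd}}

\title{Parity and cosmetic surgery in integral homology $L$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Wu states that two distinct surgeries of the same sign on a non-trivial knot in $S^3$, or in any integral homology $L$-space, never give the same oriented manifold; one of the slopes may be infinite. We give a short proof, which counts only the odd-graded part of $HF^+$. It needs neither the rank formula for $\HF$ nor the structure theorem for knots with $L$-space surgeries.
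\end{abstract}

\maketitle

\section{Introduction}

Dehn surgery turns a single knot into an infinite family of closed oriented three-manifolds, and it is natural to ask whether the family contains repetitions. Write $Y_r(K)$ for the result of surgery with slope $r$ on a knot $K\subset Y$, and write $\cong$ for orientation-preserving homeomorphism. Two distinct slopes $r$ and $r'$ with $Y_r(K)\cong Y_{r'}(K)$ form a \textit{truly cosmetic} pair. The unknot has many such pairs, since every slope $1/n$ gives back $S^3$. For other knots in $S^3$, the expected answer is recorded in Problem 1.81 of Kirby's list.

\begin{conjecture}[Cosmetic Surgery Conjecture in $S^3$ \cite{Kirby}]
A non-trivial knot in $S^3$ has no truly cosmetic pair of slopes.
\end{conjecture}

Gordon and Luecke \cite{GL} excluded the pairs containing $\infty$, and Boyer and Lines \cite{BL} settled the conjecture for knots whose Alexander polynomial satisfies $\Delta_K''(1)\neq0$. With Heegaard Floer homology, Ozsv\'ath and Szab\'o \cite{OSzRat} showed that a pair of the same sign must produce an $L$-space, and Wang \cite{Wang} treated knots of genus one. Wu then excluded all pairs of the same sign. In the statements below, slopes are non-zero, and $\infty=1/0$ counts as both positive and negative.

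\begin{theorem}[Wu \cite{Wu}]\label{main}
If $K\subset S^3$ is non-trivial and $r\neq r'$ are slopes of the same sign, then $S^3_r(K)\ncong S^3_{r'}(K)$.
\end{theorem}

This theorem is the first step in a chain of reductions continued by Ni and Wu \cite{NW}, by Hanselman \cite{Han}, and by Daemi, Lidman and Miller Eismeier \cite{DLM}. A proof of the whole conjecture, starting from those reductions, has been announced in \cite{OpenAI}.

Wu's result extends to every \textit{integral homology $L$-space}, meaning an integral homology sphere $Y$ with $\HF(Y;\Z)\cong\Z$.

\begin{theorem}[Wu \cite{Wu}]\label{L}
If $K$ is a non-trivial knot in an integral homology $L$-space $Y$ and $r\neq r'$ are slopes of the same sign, then $Y_r(K)\ncong Y_{r'}(K)$.
\end{theorem}

The purpose of this note is to give a simpler proof of these theorems. We keep Wu's plan, which is to contradict the condition $\Delta''_K(1)=0$ of Boyer and Lines by means of Floer homology. Wu does this by comparing the total ranks of $\HF$. That rank is only piecewise linear in the denominator of the slope, and its computation, adapted from \cite[Section 9]{OSzRat}, involves the knot invariants $\tau$ and $\nu$, a duality argument with the mirror knot, and a division into cases. The comparison shows that $K$ has an $L$-space surgery. The structure theorem of \cite{OSzLens} for such knots, extended from $S^3$ to $Y$, then gives the shape of $\Delta_K$.

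We use the odd-graded part of $HF^+$ instead, and all of these steps disappear. We attach to $K$ an integer $N(K)\geq0$ and prove two facts:
\begin{enumerate}
\item $\dim HF^+_\odd(Y_{p/q}(K))=q\,N(K)$ for every positive slope $p/q$;
\item if $N(K)=0$ and $K$ is non-trivial, then $\Delta_K''(1)>0$.
\end{enumerate}
The first holds because, in the mapping cone for the surgery, an odd class has nothing to map to. The second is a count of Euler characteristics. Beyond the formal properties of Floer homology, we quote only the two classical surgery formulas, the mapping cone formula and genus detection. All of them are also inputs to \cite{Wu}, and all are published for arbitrary integral homology spheres, so nothing has to be adapted from $S^3$.

Both facts have close antecedents. The surjectivity used for (1) is due to Ni and Wu \cite[Lemma 2.8]{NW}, and in $S^3$ one can also extract (1) from the full computation of positive surgeries in \cite{NZ,Ga1}. The idea behind (2), that Floer homology of a single parity controls the signs of the torsion coefficients of $\Delta_K$, comes from work on Seifert fibered surgeries \cite{OSzSeif,WuCone}. The closest result is that of Gainullin \cite{Ga1}, extending a corollary in \cite{NW}: a non-trivial knot in $S^3$ has no truly cosmetic pair if it has ``Property S'', that is, a surgery whose reduced Floer homology lies in one parity. There the parity condition is a hypothesis. Our observation is that a truly cosmetic pair of the same sign forces it. We prove (1) and (2) directly, without using any of these results.

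Section 2 recalls the classical invariants and the obstruction of Boyer and Lines. Section 3 reviews the mapping cone and proves (1) and (2). The theorems follow in Section 4.

\section{Preliminaries on classical invariants}

In this section $K$ is a knot in an integral homology sphere $Y$, and $p>0$ and $q$ are coprime integers. The Alexander polynomial is normalized by
$$\Delta_K(T)=a_0+\sum_{k>0}a_k(T^k+T^{-k}),\qquad \Delta_K(1)=1.$$
We denote the Dedekind sum by $s(q,p)$; it vanishes for $p=1$, and its other values will not matter. The conventions are those of \cite[Section 3]{NW}.

\subsection{The Casson--Walker invariant}
Walker \cite{Walker} extended Casson's invariant to an invariant $\lambda$ of oriented rational homology spheres. It satisfies
\begin{equation}\label{CW}
\lambda(Y_{p/q}(K))=\lambda(Y)-\frac12\,s(q,p)+\frac{q}{2p}\,\Delta_K''(1);
\end{equation}
see also \cite[Theorem 2.8]{BL}.

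\subsection{The Casson--Gordon invariant}
An oriented three-manifold with finite cyclic first homology has a total Casson--Gordon invariant $\tau$, the signature defect of its universal abelian cover \cite{CG}. By \cite[Lemma 2.22]{BL} and the value of $\tau$ on lens spaces,
\begin{equation}\label{CG}
\tau(Y_{p/q}(K))=-4p\,s(q,p)-\sigma(K,p),
\end{equation}
where $\sigma(K,p)$ is the sum of the Tristram--Levine signatures of $K$ at the $p$-th roots of unity other than $1$. Both formulas hold trivially for the slope $1/0$.

\begin{corollary}[Boyer and Lines {\cite[Proposition 5.1]{BL}}]\label{BLcor}
If $Y_{p/q}(K)\cong Y_{p/q'}(K)$ with $q\neq q'$, then $\Delta_K''(1)=0$.
\end{corollary}

\begin{proof}
By \eqref{CW} and \eqref{CG}, the value of $2p\lambda-\tau/4$ on $Y_{p/q}(K)$ is $q\,\Delta_K''(1)$ plus a term independent of $q$.
\end{proof}

\section{Preliminaries on Heegaard Floer homology}

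We take coefficients in $\F=\Z/2\Z$. The background quoted here holds over any field, and is collected in that generality in \cite[Section 2]{Ga2}.

Let $Z$ be an oriented rational homology sphere. For each ${\rm Spin}^c$ structure $\s$, the relatively $\Z$-graded group $HF^+(Z,\s)$ is the sum of a finite-dimensional space and a tower $\F[U,U^{-1}]/U\F[U]$, where $U$ has degree $-2$ \cite{OSzAnn}. So when $HF^+(Z,\s)$ is split in two by the parity of the degree, exactly one half is finite-dimensional. This is the \textit{odd} half. Summing over $\s$ gives $HF^+_\odd(Z)$, whose dimension is an invariant of the oriented manifold $Z$.

From now on $Y$ is an integral homology $L$-space. Then $HF^+(Y)$ consists of the tower alone, and $HF^\infty(Y)\to HF^+(Y)$ is onto. We normalize the grading so that $HF^+(Y)$ is supported in degrees $0,2,4,\dots$.

\subsection{The rational surgery formula}

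Let $C=CFK^\infty(Y,K)$ be the knot Floer complex \cite{OSzKnot,Ra}, taken in reduced form \cite[Lemma 4.5]{Ra}. It is freely generated over $\F[U,U^{-1}]$ by finitely many elements $x$, each with a Maslov grading $M(x)$ and an Alexander grading $A(x)$. The element $U^mx$ has degree $M(x)-2m$ and filtration level $(i,j)=(-m,A(x)-m)$. Each term of the differential lowers at least one of $i,j$ and raises neither. The generators with $A(x)=k$ form a basis of $\HFK(Y,K,k)$. This group has the same dimension as $\HFK(Y,K,-k)$, and its Euler characteristic is
\begin{equation}\label{euler}
\sum_{A(x)=k}(-1)^{M(x)}=a_{|k|}.
\end{equation}

\begin{theorem}[Ozsv\'ath and Szab\'o \cite{OSzGenus} for $S^3$; Ni {\cite[Theorem 1.1]{Ni}}]\label{genus}
The genus $g$ of a knot $K$ in an integral homology sphere $Y$ is the largest $k$ with $\HFK(Y,K,k)\neq0$.
\end{theorem}

Consider the quotient complexes
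$$A_s=C\{i\geq0\text{ or }j\geq s\},\qquad B=C\{i\geq0\},$$
with the grading inherited from $C$. We have $H_*(C)=HF^\infty(Y)$ and $H_*(B)=HF^+(Y)$. Let $v_s\colon A_s\to B$ be the projection, and let $h_s$ be the composite
$$A_s\longrightarrow C\{j\geq s\}\xrightarrow{\;U^s\;}C\{j\geq0\}\xrightarrow{\;\simeq\;}B,$$
in which the last map is the standard degree-preserving homotopy equivalence. Thus $v_s$ has degree $0$ and $h_s$ has degree $-2s$. We use the same letters for the induced maps on homology.

Given coprime $p,q>0$ and a residue class $n$ modulo $p$, define
$$D_n\colon\bigoplus_{t\equiv n}(t,A_{\lfloor t/q\rfloor})\longrightarrow\bigoplus_{t\equiv n}(t,B),\qquad
D_n(t,a)=(t,v_{\lfloor t/q\rfloor}a)+(t+p,h_{\lfloor t/q\rfloor}a),$$
and let $\X_n$ be its mapping cone. The cone is graded so that $D_n$ has degree $-1$. Explicitly, choose \textit{even} integers $c_t$ with $c_{t+p}=c_t+2\lfloor t/q\rfloor$, and raise the degrees of $(t,A_{\lfloor t/q\rfloor})$ by $c_t$ and those of $(t,B)$ by $c_t-1$.

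\begin{theorem}[Ozsv\'ath and Szab\'o {\cite[Theorem 1.1]{OSzRat}}]\label{cone}
The ${\rm Spin}^c$ structures on $Y_{p/q}(K)$ can be labeled $\s_n$, $n\in\Z/p\Z$, so that $HF^+(Y_{p/q}(K),\s_n)\cong H_*(\X_n)$ as relatively graded groups.
\end{theorem}

\subsection{A formula for the odd rank}

Let $Q_s=C\{i<0\text{ and }j\geq s\}$ be the kernel of the projection $A_s\to B$. It is a finite-dimensional complex, with basis
\begin{equation}\label{basis}
\{\,U^mx \;:\; 1\leq m\leq A(x)-s\,\}.
\end{equation}

\begin{lemma}\label{onto}
The map $v_s$ is onto in homology, and $H_\odd(A_s)\cong H_\odd(Q_s)$. This group vanishes for $|s|\geq g$.
\end{lemma}

\begin{proof}
The surjection $H_*(C)\to H_*(B)$ factors through $v_s$. Hence the long exact sequence of the pair $(A_s,Q_s)$ breaks into short exact sequences
$$0\longrightarrow H_d(Q_s)\longrightarrow H_d(A_s)\longrightarrow H_d(B)\longrightarrow0,$$
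and $H_d(B)=0$ for odd $d$. Every generator has $|A(x)|\leq g$. So for $s\geq g$ we have $Q_s=0$, while for $s\leq-g$ we have $A_s=C\{j\geq s\}$, which is homotopy equivalent to $B$ by a map of even degree.
\end{proof}

The following sum is therefore finite.

\begin{definition}
Set $N(K)=\sum_{s\in\Z}\dim H_\odd(A_s)$.
\end{definition}

\begin{proposition}\label{linear}
For coprime integers $p>0$ and $q\geq0$,
$$\dim HF^+_\odd(Y_{p/q}(K))=q\,N(K).$$
\end{proposition}

\begin{proof}
If $q=0$, the manifold is $Y$ and both sides vanish. Let $q>0$.

We first check that $D_n$ is onto in homology. Take $b\in H_d(B)$, where $d$ is the unshifted degree. By Lemma \ref{onto}, $b=v_{\lfloor t/q\rfloor}a$ for some class $a$ of degree $d$. Modulo the image of $(D_n)_*$, the class $(t,b)$ thus equals $(t+p,b_1)$, where $b_1=h_{\lfloor t/q\rfloor}a$ has degree $d-2\lfloor t/q\rfloor$. After $k$ such steps we reach $(t+kp,b_k)$, with $b_k$ of degree
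$$d-2\sum_{l=0}^{k-1}\Big\lfloor\frac{t+lp}{q}\Big\rfloor .$$
Since $p/q>0$, this degree is negative for large $k$, and then $b_k=0$.

It follows that $H_*(\X_n)\cong\ker(D_n)_*$ as graded groups. The maps $v_s$ and $h_s$ have even degree and $H_\odd(B)=0$, so both vanish on $H_\odd(A_s)$. As the shifts $c_t$ are even, we obtain
$$H_\odd(\X_n)\cong\bigoplus_{t\equiv n}H_\odd(A_{\lfloor t/q\rfloor}).$$
This space is finite-dimensional, so Theorem \ref{cone} identifies it with the odd half of $HF^+(Y_{p/q}(K),\s_n)$. Now sum over $n$, and note that each integer $s$ equals $\lfloor t/q\rfloor$ for exactly $q$ values of $t$.
\end{proof}

\subsection{Knots with no odd classes}

\begin{proposition}\label{positive}
If $K$ is non-trivial and $N(K)=0$, then $\Delta_K''(1)>0$.
\end{proposition}

\begin{proof}
By \eqref{euler} and \eqref{basis}, $\chi(Q_s)=\sum_{k>s}(k-s)a_k$ for $s\geq0$. Since $k+2\sum_{s=1}^{k-1}(k-s)=k^2$,
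$$\chi(Q_0)+2\sum_{s>0}\chi(Q_s)=\sum_{k>0}k^2a_k=\frac12\,\Delta_K''(1).$$
By hypothesis and Lemma \ref{onto}, no $Q_s$ has odd homology, so $\chi(Q_s)=\dim H_*(Q_s)\geq0$. It remains to find one $s\geq0$ with $H_*(Q_s)\neq0$.

As $K$ is non-trivial, we may take $s=g-1$. By \eqref{basis}, $Q_{g-1}$ has a basis consisting of the elements $Ux$ with $A(x)=g$. They all lie at the filtration level $(-1,g-1)$, so the differential of $Q_{g-1}$ is zero. Hence $H_*(Q_{g-1})\cong\HFK(Y,K,g)$, which is non-zero by Theorem \ref{genus}.
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorems \ref{main} and \ref{L}]
The first theorem is the case $Y=S^3$ of the second. Suppose that $Y_r(K)\cong Y_{r'}(K)$ for distinct slopes of the same sign. The manifold $-Y$ is also an integral homology $L$-space, and $-(Y_r(K))=(-Y)_{-r}(K)$, so we may assume that both slopes are positive. Comparing the orders of the first homology groups, we can write $r=p/q$ and $r'=p/q'$ in lowest terms, with $p>0$ and with distinct $q,q'\geq0$.

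Proposition \ref{linear} gives $qN(K)=q'N(K)$, so $N(K)=0$. Then $\Delta_K''(1)>0$ by Proposition \ref{positive}, which contradicts Corollary \ref{BLcor}.
\end{proof}

\end{document}
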